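\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[A Liouville theorem for all exponents]{A Liouville theorem for all exponents for the fractional H\'enon equation in $\mathbb{R}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
\[
(-\Delta)^s u=|x|^\alpha u^p\quad\mbox{in }\R^N,\qquad N\ge2,\quad 0<s<\tfrac12,
\]
with no assumption on their decay or energy. We prove that for large $\alpha$ there is no solution for any $p>1$, supercritical exponents included. In the radial class this happens exactly when $\alpha\ge \frac{2s(N-1)}{1-2s}$. The same threshold is exact without symmetry if $s\le\frac1{N+2}$ and, for every $s<\frac12$, at the critical exponent. For bounded solutions, $u^p$ may be replaced by any nonnegative, nondecreasing, locally Lipschitz function of $u$.
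\end{abstract}
\maketitle

\section{Introduction}

Liouville theorems for superlinear elliptic equations usually end at a critical exponent. For instance, if $N\ge3$ and $\alpha>-2$, the H\'enon equation $-\Delta u=|x|^\alpha u^p$, $p>1$, has a positive entire solution exactly when $p\ge\frac{N+2+2\alpha}{N-2}$ (see \cite{BG,DQ} and their references). The aim of this work is to show that this picture breaks down for operators of order less than one: a strong enough weight removes the solutions for \emph{every} exponent.

We deal with
\begin{equation}\label{P}
(-\Delta)^s u=|x|^\alpha u^p\quad\mbox{in }\R^N,
\end{equation}
where $N\ge2$, $0<s<1$, $\alpha>0$, $p>1$, and $(-\Delta)^s$ has symbol $|\xi|^{2s}$. A \emph{solution} is a continuous function with $\int|u|(1+|x|)^{-N-2s}dx<\infty$ that satisfies the equation in the sense of distributions. Set
\[
p^*_{\alpha,s}=\frac{N+2s+2\alpha}{N-2s},\qquad\mbox{and}\qquad \alpha_*=\frac{2s(N-1)}{1-2s}\quad\mbox{if }s<\tfrac12 .
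\]

Barrios and Quaas \cite[Theorem 1.1]{BQ} and Dai and Qin \cite{DQ} proved that \eqref{P} has no positive solution if $1<p<p^*_{\alpha,s}$. For $p=p^*_{\alpha,s}$, a positive radial solution exists if $(1-2s)\alpha<2s(N-1)$, by \cite[Theorem 1.3]{BQ}. Alarc\'on, Barrios and Quaas \cite{ABQ} studied its non-degeneracy and uniqueness, and left open the existence question for $s<\frac12$, $\alpha\ge\alpha_*$. Recently Li, Lu and Zhang \cite{LLZ} found nonexistence at certain critical exponents for the corresponding system with $s<\frac12$.

Above $p^*_{\alpha,s}$, the literature points to existence. Solutions were constructed by Ao, Chan, Gonz\'alez and Wei \cite{ACGW} for $\alpha=0$, and by Hasegawa, Ikoma and Kawakami \cite{HIK} in the Joseph--Lundgren range. A statement for all $p>p^*_{\alpha,s}$ appears in \cite{Y}; see Remark \ref{rem} ii). Our main result goes in the opposite direction.

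\begin{theorem}\label{main}
Let $N\ge2$, $0<s<\frac12$, $\alpha\ge\alpha_*$ and $p>1$. There is no positive solution $u$ of \eqref{P} in any of the following cases:
\begin{enumerate}
\item[i)] $u$ is radially symmetric;
\item[ii)] $s\le\frac1{N+2}$;
\item[iii)] $\alpha\ge\frac{6N}{(1-2s)^2}$;
\item[iv)] $p+1\le\frac{\alpha}{s(N-1)}$.
\end{enumerate}
\end{theorem}

In i)--iii) the exponent $p$ is arbitrary, and in ii)--iv) no symmetry is assumed. Case iv) contains $p=p^*_{\alpha,s}$ and, if $\alpha>\alpha_*$, an interval of supercritical exponents. The threshold $\alpha_*$ is sharp:

\begin{corollary}\label{cor}
Let $N\ge2$, $0<s<1$ and $\alpha>0$. The following are equivalent:
\begin{enumerate}
\item[a)] $(1-2s)\alpha<2s(N-1)$;
\item[b)] \eqref{P} has a positive solution for $p=p^*_{\alpha,s}$;
\item[c)] \eqref{P} has a positive radial solution for some $p>1$.
\end{enumerate}
If $s\le\frac1{N+2}$, they are also equivalent to
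\begin{enumerate}
\item[d)] \eqref{P} has a positive solution for some $p>1$.
\end{enumerate}
\end{corollary}

For example, $(-\Delta)^{1/5}u=|x|^\alpha u^p$ has a positive solution in $\R^3$ for some $p>1$ if and only if $\alpha<\frac43$. The obstruction comes from the weight rather than from the nonlinearity, as our second result shows.

\begin{theorem}\label{general}
Let $N\ge2$, $0<s<\frac12$, $\alpha\ge\alpha_*$, and let $g:\R\to[0,\infty)$ be locally Lipschitz. A bounded solution of
\begin{equation}\label{G}
(-\Delta)^su=|x|^\alpha g(u)\quad\mbox{in }\R^N
\end{equation}
is constant in cases {\rm i)} and {\rm ii)} of Theorem \ref{main}. It is also constant in case {\rm iii)} if $g$ is nondecreasing.
\end{theorem}

\begin{remark}\label{rem}\rm
i) The equivalence of a) and b) answers the question in \cite{ABQ} for $N\ge2$. Since \cite{LLZ} also discusses the critical diagonal case of the system, this part may overlap with that work, and we claim no priority for it. The main novelty here is the range $p>p^*_{\alpha,s}$, together with Theorem \ref{general}.

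ii) In \cite[Theorem 1.5]{Y} it is stated that \eqref{P} has a bounded positive solution whenever $p>p^*_{\alpha,s}$. By Theorem \ref{main} iv), that statement cannot hold if $s<\frac12$ and $\alpha>\alpha_*$.

iii) Regularity at the origin is needed, because a multiple of $|x|^{-\frac{2s+\alpha}{p-1}}$ is a singular solution for $p>\frac{N+\alpha}{N-2s}$ \cite[Proposition 2.1]{HIK}. The condition $N\ge2$ is needed too: for $N=1$ we have $\alpha_*=0$, and the standard bubble is a solution.

iv) We do not know whether Theorem \ref{main} holds outside the cases i)--iv). What remains concerns nonradial solutions with $s>\frac1{N+2}$, $\alpha_*\le\alpha<\frac{6N}{(1-2s)^2}$ and $p+1>\frac\alpha{s(N-1)}$. The constant $6$ is not optimized.
\end{remark}

Let us describe the strategy. We multiply the equation by $|x|^{-2k}x\cdot\nabla u$, with $2k\le N+\alpha$. Integration by parts shows that the result is nonpositive, whatever the nonlinearity $g\ge 0$. On the other hand $u$ is a Riesz potential, so the same quantity is a quadratic form in $(-\Delta)^su$. We prove that this form is \emph{positive} on nonnegative functions. Localized virial identities for potentials also drive the recent subcritical theorems in \cite{OA,MW,LLZ}. Here the strongly singular multiplier, and the sign that it produces for $s<\frac12$, take the place of subcriticality.

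We study the form in Emden--Fowler variables, as in \cite{BQ,ABQ}. Its radial part has a positive kernel, and its nonradial part is positive definite as long as $2k<N-2s+2$. For larger $k$ we correct the multiplier by a nonlocal diffusion along the spheres $|x|=r$. This correction has a sign when $g$ is monotone, and its kernel can be computed exactly.

Section 2 contains these positivity results. In Section 3 we localize the virial inequality and prove the theorems. The letter $C$ denotes positive constants that may vary.

\section{Positivity}

\subsection{Some preliminaries}
From now on $N\ge2$, $0<s<\frac12$, and
\[
a=1-2s,\qquad \nu=N-2s=N-1+a,\qquad k_*=\frac{\nu}{2a}=\frac{N+\alpha_*}2>\frac N2\ge1 .
\]
Let $G(x,y)=|x-y|^{-\nu}$. For $x=e^t\theta$ and $y=e^{t'}\theta'$, with $\theta,\theta'\in\Sp$, we put $\tau=t-t'$, $c=\theta\cdot\theta'$ and
\[
q=2\cosh\tau-2c,\qquad K=q^{-\nu/2},\qquad w=\frac{2\sinh|\tau|}{q}=\frac{\big||x|^2-|y|^2\big|}{|x-y|^2}.
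\]
Then $G=e^{-\nu(t+t')/2}K$ and
\begin{equation}\label{der}
\partial_\tau K=-\frac\nu2\sgn(\tau)\,wK,\qquad x\cdot\nabla_xG=-\frac\nu2\big(1+\sgn(\tau)w\big)G .
\end{equation}
Since $\tanh\frac{|\tau|}2\le w\le\coth\frac{|\tau|}2$, we have
\begin{equation}\label{w}
|\tau|w\le C\quad\mbox{for }|\tau|\le1,\qquad w=1+O(e^{-|\tau|})\quad\mbox{for }|\tau|\ge1 .
\end{equation}

Let $A(\tau,c)$ be a kernel, even in $\tau$, and $H$ a function on the cylinder $\R\times\Sp$. We write $A[H]=\iint A\,HH'$, where $H'=H(t',\theta')$. We denote by $\overline A(\tau)$ the mean of $A$ in $\theta'$, and by $A_\ell(\tau)$ the eigenvalue of the kernel $A(\tau,\theta\cdot\theta')$ on spherical harmonics of degree $\ell$.

We call $A$ \emph{positive definite} if it is integrable on the cylinder and every $A_\ell$ has a nonnegative Fourier transform. In this case $A[H]\ge0$ for all $H\in L^2$. By Bochner's theorem, the property is preserved under multiplication by a continuous, even, positive definite function of $\tau$.

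For $0<|\tau|\le1$ one has $|K_\ell|\le K_0\le C|\tau|^{-a}$. The expansion of $K$ in Gegenbauer polynomials gives $K_\ell=O(e^{-\beta_\ell|\tau|})$ at infinity, where $\beta_\ell=\frac\nu2+\ell$. We will use the known formula
\begin{equation}\label{symbol}
\Phi_\ell(z):=\int_\R e^{z\tau}K_\ell\,d\tau=C\,\frac{\Gamma(\frac{\beta_\ell+z}2)\,\Gamma(\frac{\beta_\ell-z}2)}{\Gamma(\frac{\beta_\ell+z}2+s)\,\Gamma(\frac{\beta_\ell-z}2+s)},\qquad|{\rm Re}\,z|<\beta_\ell ,
\end{equation}
with $C=C(N,s)>0$. For imaginary $z$ it is the reciprocal of the symbol of the conformal fractional Laplacian on the cylinder (see \cite{DG,Ya}), and it extends to the strip by analyticity.

The basic kernels are, for $k>0$,
\begin{equation}\label{Mk}
\begin{aligned}
M^k&=K\Big(\frac\nu2\,w\sinh k|\tau|-ak\cosh k\tau\Big)\\
&=-\sinh(k\tau)\,\partial_\tau K-ak\cosh(k\tau)\,K,
\end{aligned}
\end{equation}
and $D=-\Delta_\theta\Psi$. Here $\Psi=qK/(\nu-2)$ (note that $\nu\ne2$) and $\Delta_\theta$ is the Laplacian on $\Sp$. We have $\partial_c\Psi=K$, $\partial^2_c\Psi=\nu K/q$ and $\Delta_\theta\Psi=(1-c^2)\partial_c^2\Psi-(N-1)c\,\partial_c\Psi$. Substituting $c=\cosh\tau-q/2$, we find
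\begin{equation}\label{D}
\begin{aligned}
D&=aK\Big(k_*w\sinh|\tau|-\cosh\tau-(k_*-1)\frac{\sinh|\tau|}w\Big),\\
M^1&=D+\frac{N-2+2s}4\,qK .
\end{aligned}
\end{equation}

\subsection{The radial mode}

\begin{proposition}\label{radial}
If $0<k\le k_*$, then $\overline{M^k}(\tau)>0$ for all $\tau\ne0$.
\end{proposition}
\begin{proof}
Fix $\tau>0$ and let $W$ be the mean of $w$ for the probability measure proportional to $K\,d\theta'$. Since $D$ is a Laplacian, $\overline D=0$. Hence \eqref{D} and Jensen's inequality give
\[
k_*W-\frac{k_*-1}W\ge\coth\tau .
\]
The left side increases with $W$. For $W_0=\coth k_*\tau$ we have
\[
\coth\tau-\Big(k_*W_0-\frac{k_*-1}{W_0}\Big)=\frac{\sinh(k_*-1)\tau}{\sinh\tau\,\sinh k_*\tau}-\frac{k_*-1}{\sinh k_*\tau\,\cosh k_*\tau}>0,
\]
because $\sinh(k_*-1)\tau>(k_*-1)\tau$ and $\tau\cosh k_*\tau>\sinh\tau$. Thus $W>W_0$. As $k^{-1}\tanh k\tau$ decreases in $k$,
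\[
\overline{M^k}=a\overline K\cosh k\tau\,\big(k_*W\tanh k\tau-k\big)>0.\qedhere
\]
\end{proof}

\subsection{The nonradial modes}

\begin{proposition}\label{nonradial}
If $1\le k<\frac\nu2+1$, then $M^k-\overline{M^k}$ is positive definite. The kernel $D$ is also positive definite.
\end{proposition}
\begin{proof}
By \eqref{w}, $|M^k|\le CK$ for $|\tau|\le1$ and $M^k-\overline{M^k}=O(e^{(k-\nu/2-1)|\tau|})$ for $|\tau|\ge1$. So this kernel is integrable, and its mode $\ell=0$ vanishes.

Fix $\ell\ge1$ and $\xi>0$, and set $v=\beta_\ell-k>0$. We integrate by parts in \eqref{Mk}. There are no boundary terms, since $a<1$ and $k<\beta_\ell$, and we get
\begin{equation}\label{hat}
\int_\R M^k_\ell\, e^{i\xi\tau}d\tau=2sk\,{\rm Re}\,\Phi_\ell(k+i\xi)-\xi\,{\rm Im}\,\Phi_\ell(k+i\xi).
\end{equation}
Define
\[
P(\lambda)=\frac\xi{\xi^2+\lambda^2},\qquad\Theta(\lambda)=\sum_{j\ge0}\int_{\lambda+2j}^{\lambda+2j+2s}P .
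\]
Euler's product for $\Gamma$, applied in \eqref{symbol}, shows that $\Phi_\ell(k+i\xi)$ has argument $\Theta(v)-\Theta(v+2k)$. This number is nonnegative because $\Theta$ decreases on $(0,\infty)$. Therefore \eqref{hat} is nonnegative once we prove that
\begin{equation}\label{arg}
\Theta(v)-\Theta(v+2\kappa)\le\arctan\frac{2s\kappa}\xi=\int_0^{2s\kappa}P\qquad\mbox{for all }\kappa\ge1 .
\end{equation}

For $\kappa=1$ the left side is $\int_v^{v+2s}P$, so \eqref{arg} holds. We now compare the derivatives in $\kappa$. Let $\widetilde P(\lambda)=\xi/(\xi^2+\lambda^2-1+s^2)$. For $B\ge2$,
\begin{align*}
P(B-s)-P(B+s)&=\frac{4sB\xi}{(\xi^2+B^2+s^2)^2-4s^2B^2}\\
&\le\frac{4sB\xi}{(\xi^2+B^2+s^2)^2-4B^2}=s\big(\widetilde P(B-1)-\widetilde P(B+1)\big).
\end{align*}
Summing over $B=\lambda+s+2j$ gives $-\Theta'(\lambda)\le s\widetilde P(\lambda+s-1)$ for $\lambda\ge2$. If $\lambda=v+2\kappa$ with $\kappa\ge1$, then
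\[
(\lambda+s-1)^2-1\ge(2\kappa+s-2)(2\kappa+s)\ge s\kappa\cdot2\kappa\ge(2s\kappa)^2 .
\]
Hence $-2\Theta'(v+2\kappa)\le2sP(2s\kappa)$, and \eqref{arg} follows by integration.

Finally, $\Psi-\overline\Psi$ is integrable, so $D$ is integrable by \eqref{D}. We have $D_0=0$ and, for $\ell\ge1$,
\[
D_\ell=\ell(\ell+N-2)\Psi_\ell,\qquad M^1_\ell=\Big(\big(\ell+\tfrac{N-2}2\big)^2-s^2\Big)\Psi_\ell .
\]
Thus $D_\ell$ is a positive multiple of $M^1_\ell$, and the case $k=1$ applies.
\end{proof}

\subsection{A diffusion along spheres}
When $k>\frac\nu2+1$, the first nonradial mode of $M^k$ grows exponentially and the previous argument is not available. To compensate, we use the averaging operator
\[
\Pi v(r\theta)=c_0\int_{\Sp}\frac{v(r\theta')}{|\theta-\theta'|^{N-1-a}}\,d\theta',
\]
where $c_0$ is fixed by $\Pi1=1$. Its action on $G$ is given by the classical inversion argument of M.~Riesz \cite{R}.

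\begin{lemma}\label{riesz}
If $0<|x|\ne|y|$, then $\Pi\big(G(\cdot,y)\big)(x)=w^{-a}G(x,y)$.
\end{lemma}
\begin{proof}
By scaling, let $|x|=1$, and put $\lambda=||y|^2-1|$. The involution $\iota(z)=y+(|y|^2-1)\frac{z-y}{|z-y|^2}$ preserves $\Sp$, with Jacobian $(\lambda/|z-y|^2)^{N-1}$. It satisfies
\[
|\iota z-y|=\frac\lambda{|z-y|},\qquad|x-\iota z|=\frac{|\iota x-z|\,|x-y|}{|z-y|}.
\]
Substitute $\theta'=\iota z$. The powers of $|z-y|$ cancel, since $(N-1-a)+\nu=2(N-1)$. What remains is $\lambda^{-a}|x-y|^{-(N-1-a)}\,\Pi1(\iota x)=w^{-a}G(x,y)$.
\end{proof}

The corrected kernel is
\[
\widetilde M^k=K\Big(\frac\nu2\,w\sinh k|\tau|+\Big(k_*(w^{-a}-1)-\frac\nu2\Big)\cosh k\tau\Big).
\]

\begin{proposition}\label{large}
Let $k=3N/a^2$ and $b(\tau)=\dfrac{1-e^{-k|\tau|}}{2\sinh|\tau|}$. Then $bD$ is positive definite, and $\widetilde M^k-bD>0$ for $\tau\ne0$.
\end{proposition}
\begin{proof}
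The function $b=\frac{\tau}{2\sinh\tau}\int_0^ke^{-\lambda|\tau|}d\lambda$ is a product of positive definite functions. So the first claim follows from Proposition \ref{nonradial}.

Put $z=k|\tau|$, $X=\cosh z$, $Y=\frac12(1-e^{-z})$ and $n=1+\frac1a$. By \eqref{D},
\[
\frac{\widetilde M^k-bD}{ak_*K}=J+\frac Y{k_*}\big(\coth|\tau|-1\big),
\]
where
\[
J=w(\sinh z-Y)+\frac Xa\,w^{-a}-nX+Y+\Big(1-\frac1{k_*}\Big)Y\Big(\frac1w-1\Big).
\]

If $w\le1$, the last term of $J$ and $Y-wY$ are nonnegative. Since $w+w^{-a}/a\ge n$ and $\sinh z=X-e^{-z}$, we get $J\ge-e^{-z}$.

If $w\ge1$, the last term is at least $Y(1-w)$. We use $\sinh z-2Y=X-1$ and the arithmetic-geometric mean inequality with weights $\frac1n$ and $1-\frac1n$:
\[
J\ge w(X-1)+\frac Xa\,w^{-a}-nX+2Y\ge nX\Big(1-\frac1X\Big)^{1/n}-nX+1-e^{-z}.
\]
The binomial series gives $(1-r)^{1/n}\ge1-\frac rn-(1-\frac1n)r^2$ for $0\le r\le1$. Hence $J\ge-e^{-z}-\frac1{aX}$.

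In both cases $J>-(1+\frac2a)e^{-z}$. On the other hand $e^{2z/k}-1\le\frac2k(e^z-1)$ by convexity, so
\[
\frac Y{k_*}\big(\coth|\tau|-1\big)=\frac{2Y}{k_*(e^{2z/k}-1)}\ge\frac k{2k_*}\,e^{-z}\ge\frac3a\,e^{-z}\ge\Big(1+\frac2a\Big)e^{-z}.\qedhere
\]
\end{proof}

\section{Nonexistence}

\subsection{The integral equation}
Let $\alpha\ge\alpha_*$. The range $p<p^*_{\alpha,s}$ is covered by \cite[Theorem 1.1]{BQ}. So we argue by contradiction in one of two settings:
\begin{enumerate}
\item[(P)] $u$ is a positive solution of \eqref{P} with $p\ge p^*_{\alpha,s}$, and $g(u)=u^p$;
\item[(B)] $u$ is a bounded nonconstant solution of \eqref{G}.
\end{enumerate}
In setting (P),
\begin{equation}\label{p}
p+1\ge\frac{2(N+\alpha)}\nu\ge\frac2a,\qquad\mbox{and so}\qquad\sigma:=\frac{2s}{p-1}\le\frac a2<1 .
\end{equation}

In both settings $u$ is a constant plus the Riesz potential of the right-hand side. In (P) this is \cite[Lemma 2.1]{BQ}, and the constant is zero. In (B), the maximum principle bounds the potential of every compactly supported truncation of the right-hand side by $u-\inf u$. Thus the full potential is bounded, and it differs from $u$ by a bounded $s$-harmonic function, that is, by a constant.

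We subtract this constant from $u$, shift $g$ accordingly, and absorb the normalization of the potential into $g$. Then
\begin{equation}\label{int}
u(x)=\int_{\R^N}G(x,y)f(y)\,dy,\qquad f=|x|^\alpha g(u)\ge0,\qquad f\not\equiv0 .
\end{equation}
By the usual bootstrap \cite{S}, $u\in C^1(\R^N\setminus\{0\})$. Moreover,
\begin{equation}\label{mass}
\int_{\R^N}|y|^{-\nu}f(y)\,dy=u(0)<\infty,\qquad f\le C|x|^\alpha\ \mbox{ on bounded sets}.
\end{equation}
We set $F(r)=\int_0^rg$ and $h(t,\theta)=e^{(N+2s)t/2}f(e^t\theta)$. Under the change of variables, the measure $G(x,y)f(x)f(y)\,dx\,dy$ becomes $Khh'\,dt\,d\theta\,dt'\,d\theta'$.

We have no bound for the local energy $\int fu$ at large scales. The following weaker estimate is enough.

\begin{lemma}\label{morrey}
Let $R\ge1$ and $A_R=\{R/e\le|x|\le e^2R\}$. Then
\[
\iint_{A_R\times A_R}|x-y|^{1-\nu}f(x)f(y)\,dx\,dy\le CR^{\nu+1}.
\]
\end{lemma}
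\begin{proof}
By \eqref{mass}, $\int_{A_R}f\le CR^\nu$. So it suffices to show that $\int_{A_R}|x-y|^{1-\nu}f(y)\,dy\le CR$ for $x\in A_R$. In (B) this integral is at most $CRu(x)$.

In (P), let $m=\int_{B_\rho(x)}f$. By \eqref{int}, $u\ge(2\rho)^{-\nu}m$ in $B_\rho(x)$. Also $|y|\ge|x|\ge1/e$ in at least half of this ball. Hence $m\ge C^{-1}\rho^N(\rho^{-\nu}m)^p$, which gives $\rho^{1-\nu}m\le C\rho^{1-\sigma}$. Since $\sigma<1$, we conclude by summing over dyadic radii $\rho\le CR$.
\end{proof}

\subsection{The virial inequality}
In each case of the theorems we choose parameters $k,\gamma,\mu$ as follows:
\[
\begin{array}{c|cccc}
\mbox{case}&k&\gamma&\mu&\mathcal M\\ \hline
\mbox{i), ii)}&k_*&0&0&M^k\\
\mbox{iii)}&3N/a^2&0&k_*&\widetilde M^k\\
\mbox{iv)}&N/2&s(N-1)&0&M^k
\end{array}
\]
With $\Lambda=\gamma-\frac\nu2+\mu(w^{-a}-1)$, the kernel in the last column is always
\[
\mathcal M=K\Big(\frac\nu2\,w\sinh k|\tau|+\Lambda\cosh k\tau\Big).
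\]
In all cases
\begin{equation}\label{par}
2k\ge N>\nu,\qquad\varepsilon:=N+\alpha-2k\ge0,\qquad\gamma fu\le\varepsilon|x|^\alpha F(u).
\end{equation}
The last inequality is trivial if $\gamma=0$. Case iv) occurs only in setting (P), where $|x|^\alpha F(u)=fu/(p+1)$ and $\varepsilon=\alpha>0$, so there it is exactly the hypothesis.

We regard functions of $t$ also as functions of $x$, through $t=\log|x|$. For a function $\phi(t)$ we define
\[
\mathcal K_\phi=K\Big(-\frac\nu4\sgn(\tau)\big(\phi(t)-\phi(t')\big)w+\frac{\phi(t)+\phi(t')}2\,\Lambda\Big).
\]
Note that $\mathcal K_\phi=e^{-k(t+t')}\mathcal M$ if $\phi=e^{-2kt}$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The function $\eta=(-\frac d{dt}\chi^2)^{1/2}$ is Lipschitz, being the square root of a nonnegative $C^2_c$ function. Let $\chi_T=\chi(\cdot-T)$, $\eta_T=\eta(\cdot-T)$ and
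\[
\phi_T=e^{-2kt}\chi_T^2,\qquad\psi_T=e^{-2kt}\eta_T^2,\qquad\mbox{so that}\qquad\frac{d\phi_T}{dt}=-2k\phi_T-\psi_T .
\]

\begin{lemma}\label{virial}
Along a sequence $T\to\infty$,
\[
\iint\mathcal K_{\phi_T}\,hh'\le\frac a2\int_{\R^N}\psi_T\,fu\,dx+o(1),
\]
and the integral on the left converges absolutely.
\end{lemma}
\begin{proof}
\emph{Step 1: compactly supported weights.} For $0\le\phi\in C_c^\infty(\R)$ we claim that
\begin{equation}\label{id}
\int_{\R^N}\phi f\,\big(x\cdot\nabla u+\gamma u+\mu(\Pi u-u)\big)\,dx=\iint\mathcal K_\phi\,hh' .
\end{equation}
The terms without a gradient follow from \eqref{int} and Lemma \ref{riesz}.

For the gradient term, let $V(x)=\phi\,x$, and define $u_\delta$ by \eqref{int} with $G$ replaced by $(|x-y|^2+\delta^2)^{-\nu/2}$. Symmetrization gives
\[
\int fV\cdot\nabla u_\delta=-\frac\nu2\iint\frac{(V(x)-V(y))\cdot(x-y)}{(|x-y|^2+\delta^2)^{\nu/2+1}}f(x)f(y)\,dx\,dy .
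\]
As $\delta\to0$ we have $u_\delta\uparrow u$. Since $fV$ is Lipschitz with compact support, the left side tends to $\int fV\cdot\nabla u$. The kernel on the right is bounded by $CG$ and vanishes unless $x$ or $y$ lies in the support of $V$. Dominated convergence and \eqref{der} prove \eqref{id}.

If $\mu>0$, then $g$ is nondecreasing. Hence, on each sphere,
\[
\int_{\Sp}g(u)(\Pi u-u)\,d\theta=-\frac{c_0}2\iint\frac{(g(u)-g(u'))(u-u')}{|\theta-\theta'|^{N-1-a}}\,d\theta\,d\theta'\le0,
\]
where $u'=u(r\theta')$. Also $f\,x\cdot\nabla u=|x|^\alpha x\cdot\nabla F(u)$. We write $\phi=e^{-2kt}\zeta$ and integrate by parts in \eqref{id} to obtain
\begin{equation}\label{ineq}
\iint\mathcal K_\phi\,hh'\le\int_{\R^N}|x|^{-2k}\Big(\zeta\big(\gamma fu-\varepsilon|x|^\alpha F(u)\big)-\frac{d\zeta}{dt}\,|x|^\alpha F(u)\Big)dx .
\end{equation}

\emph{Step 2: the origin.} Let $\phi=e^{-2kt}\zeta$, where now $\zeta$ is any function with $|\zeta|+|d\zeta/dt|\le C$. By \eqref{w},
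\begin{align}
|\mathcal K_\phi|&\le Ce^{-2kt}K(1+w^{-a})&&\mbox{if }|\tau|\le1,\label{near}\\
|\mathcal K_\phi|&\le Ce^{-2kt}K\big(\gamma+e^{-|\tau|}+\mathbf 1_{\{t\ge0\}}\big)&&\mbox{if }t<t'-1 .\label{far}
\end{align}
(The indicator is included for later use.) Taking $\zeta=1$, we see that $e^{-k(t+t')}\mathcal M$ obeys the same bounds.

The right side of \eqref{near} is integrable against $hh'$ on each region $\{|\tau|\le1,\ t\le t_0\}$. Indeed, $w^{-a}K$ and $K$ have the same spherical mean by Lemma \ref{riesz}. So \eqref{mass} bounds the integral by $C\int_{|x|\le e^{t_0}}|x|^{2\alpha+2s-2k}dx$, which is finite because $\varepsilon\ge0$.

The right side of \eqref{far} is integrable against $hh'$ on all of $\{t<t'-1\}$. There $G\le C|y|^{-\nu}$, so the integral is at most
\[
Cu(0)\,\sup_y\int_{|x|<|y|}|x|^{-2k}\Big(\gamma+\frac{|x|}{|y|}+\mathbf 1_{\{|x|\ge1\}}\Big)f(x)\,dx .
\]
The part $|x|\ge1$ is bounded by \eqref{mass}, since $2k>\nu$. The part $|x|<1$ is bounded because $|x|^{-2k}f\le C|x|^{\varepsilon-N}$ there, and $\gamma=0$ when $\varepsilon=0$.

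Now take $T,L\ge1$ and $\zeta=\chi_T^2-\chi_{-L}^2$ in \eqref{ineq}. Then $-d\zeta/dt\le\eta_T^2$, and $F(u)\ge0$. We let $L\to\infty$, using dominated convergence on the left and, by \eqref{par}, monotone convergence on the right. This gives
\[
\iint\mathcal K_{\phi_T}hh'\le\mathcal B_T:=\int_{\R^N}\Big(\phi_T\big(\gamma fu-\varepsilon|x|^\alpha F(u)\big)+\psi_T|x|^\alpha F(u)\Big)dx .
\]

\emph{Step 3: the bound for $\mathcal B_T$.} In (P), \eqref{par} and \eqref{p} give $\mathcal B_T\le\frac a2\int\psi_Tfu$, and we are done.

In (B) we have $\gamma=0$ and
\[
\mathcal B_T=\int_\R e^{\varepsilon t}\big(\eta_T^2-\varepsilon\chi_T^2\big)\mathcal F(t)\,dt,\qquad\mathcal F(t)=\int_{\Sp}F(u(e^t\theta))\,d\theta .
\]
The mean of $u$ on $B_R$ is at most $C\int\max\{R,|y|\}^{-\nu}f(y)\,dy$, which tends to $0$ as $R\to\infty$. Since $0\le F(u)\le Cu$, the function $\mathcal F$ is bounded and $\int_T^{T+1}\mathcal F\to0$. If $\varepsilon=0$, it follows that $\mathcal B_T\to0$. If $\varepsilon>0$, the function
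\[
Z(T)=e^{-\varepsilon T}\int_\R e^{\varepsilon t}\chi_T^2\,\mathcal F\,dt
\]
is nonnegative, tends to $0$, and satisfies $Z'=e^{-\varepsilon T}\mathcal B_T$. Hence $\mathcal B_T\le0$ for arbitrarily large $T$.
\end{proof}

The next step shows that the leading error produced by the cut-off is a multiple of the form $M^1$, which has the right sign.

\begin{proposition}\label{key}
Let $H_T=\sqrt{\phi_T}\,h$. Then $\liminf_{T\to\infty}\mathcal M[H_T]\le0$.
\end{proposition}
\begin{proof}
Define
\begin{align*}
E_T={}&\mathcal K_{\phi_T}-\frac a4\big(\psi_T(t)+\psi_T(t')\big)K\\
&-\sqrt{\phi_T(t)\phi_T(t')}\,\mathcal M-\frac12\sqrt{\psi_T(t)\psi_T(t')}\,M^1 .
\end{align*}
By Lemma \ref{virial}, along a sequence $T\to\infty$,
\[
\mathcal M[H_T]+\frac12M^1\big[\sqrt{\psi_T}\,h\big]+\iint E_T\,hh'\le o(1).
\]
The function $\sqrt{\psi_T}\,h$ is nonnegative, bounded and compactly supported. So $M^1[\sqrt{\psi_T}\,h]\ge0$, by \eqref{D} and Proposition \ref{nonradial}. It remains to prove that $\iint|E_T|\,hh'\to0$. The kernel $E_T$ is symmetric, and it vanishes if $t,t'\le T$ or if $t,t'\ge T+1$.

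Consider first the region $t<t'-1$. There $\psi_T(t)\psi_T(t')=0$, and
\[
\psi_T(t)+\psi_T(t')\le Ce^{-2kt}\big(\mathbf 1_{\{t\ge0\}}+e^{-|\tau|}\big).
\]
Thus $E_T$ satisfies the integrable bound \eqref{far}, uniformly in $T$. Since $E_T\to0$ pointwise, this region contributes $o(1)$.

If $|\tau|\le1$, we may assume $t,t'\in[T-1,T+2]$. On this interval $e^{2kT}\phi_T$ is bounded in $C^2$, while $e^{kT}\sqrt{\phi_T}$ and $e^{kT}\sqrt{\psi_T}$ are bounded in Lipschitz norm, uniformly in $T$. We expand at $t$ and use \eqref{w}. Up to errors of size $Ce^{-2kT}K|\tau|(1+w^{-a})$, the four terms in $E_T$ equal $K$ times
\begin{gather*}
\frac\nu4|\tau|w\,(2k\phi_T+\psi_T)+\Lambda\phi_T,\qquad-\frac a2\psi_T,\\
-\phi_T\Big(\frac\nu2k|\tau|w+\Lambda\Big),\qquad-\frac{\psi_T}2\Big(\frac\nu2|\tau|w-a\Big).
\end{gather*}
These add up to zero. Since $\tau^2\le q\le C$,
\[
|\tau|(1+w^{-a})\le|\tau|+|\tau|^{1-a}q^a\le Cq^{1/2}\le Ce^{-T}|x-y| .
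\]
By Lemma \ref{morrey} with $R=e^T$, this region contributes at most $Ce^{(\nu-2k)T}$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}
The function $H_T$ is nonnegative and vanishes for $t\ge T+1$. By \eqref{mass} and \eqref{par}, $H_T\le C_Te^{(\alpha+2s)t/2}$, so $H_T\in L^2$. The integral $\mathcal M[H_T]$ converges absolutely by \eqref{near} and \eqref{far}. We claim that
\begin{equation}\label{end}
\mathcal M[H_T]\ge\mathcal R[H_T]
\end{equation}
for a kernel $\mathcal R$ that is independent of $T$ and strictly positive for $\tau\ne0$.

In case i), $H_T$ does not depend on $\theta$. So \eqref{end} is an equality with $\mathcal R=\overline{M^{k_*}}$, which is positive by Proposition \ref{radial}.

In case ii), $k_*-\frac\nu2=\frac{s(N-2s)}{1-2s}<1$. In case iv), $k=N/2$. In both cases $1\le k\le k_*$ and $k<\frac\nu2+1$. So Propositions \ref{radial} and \ref{nonradial} give \eqref{end} with $\mathcal R=\overline{M^k}$.

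In case iii), Proposition \ref{large} gives \eqref{end} with $\mathcal R=\widetilde M^k-bD$.

Now $\mathcal R[H_T]$ is nondecreasing in $T$, and it is positive for large $T$ because $f\not\equiv0$. This contradicts Proposition \ref{key}, and both theorems are proved. \qed

\subsection{Proof of Corollary \ref{cor}}
If a) holds, \cite[Theorem 1.3]{BQ} provides a positive radial solution for $p=p^*_{\alpha,s}$. This gives b), c) and d).

If a) fails, then $s<\frac12$ and $\alpha\ge\alpha_*$. Cases i) and ii) of Theorem \ref{main} exclude c) and, when $s\le\frac1{N+2}$, also d). Finally,
\[
p^*_{\alpha,s}+1=\frac{2(N+\alpha)}{N-2s}\le\frac\alpha{s(N-1)}\quad\Longleftrightarrow\quad(1-2s)\alpha\ge2s(N-1),
\]
so case iv) excludes b). \qed

\end{document}
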